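\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Cognitive Hierarchies in Dirty-Faces Games:\\ A Short Proof of the Violation of Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dynamic cognitive hierarchy (DCH) solution can distinguish between games with the same reduced normal form. Lin (2023) determines exactly how it does so in two-person dirty-faces games, by solving a sequential and a simultaneous version and comparing the solutions. I give a short, self-contained proof of this result. One identity and one induction on levels solve both versions, for every horizon, every level and every information set. The proof requires no formulas for posterior beliefs, no backward induction and no separate monotonicity lemma. The discount factor at which the comparison reverses turns out to be the ratio of two consecutive gaps between the survival probabilities of level 0 players.
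\end{abstract}

\section{Introduction}

Experimenters often ask subjects to submit a plan for a dynamic game in place of playing it move by move. The practice is harmless if behavior depends only on the reduced normal form. The dynamic cognitive hierarchy (DCH) solution predicts otherwise, and Lin (2023) makes this prediction precise for the dirty-faces game. The purpose of the present paper is to give a simpler proof of that result.

\bigskip
\noindent\textbf{Overview of the Result}
\bigskip

Each of two players sees the other's face and must decide when, if ever, to claim that her own face is dirty. She decides period by period in the \emph{sequential} version, and commits to a period in advance in the \emph{simultaneous} version. Lin's main theoretical result has three parts, Propositions 4--6 of that paper. The first two give, for each version, the reward above which a given level claims by a given period. The third compares these thresholds. With horizon $T$, the sequential threshold is lower in every period $t\geq\log_2(T+1)$. In earlier periods $t\geq 2$, the order reverses at a discount factor that depends neither on the player's level nor on the distribution of levels.

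\bigskip
\noindent\textbf{Overview of the Proof}
\bigskip

The difficulty is that a player's problem depends on when each lower level stops. The proof below avoids keeping track of this. Suitably normalized, the gain from claiming in period $t$ rather than $t+1$ is a sum of nonnegative terms, one for each lower strategic level, minus a cost $r_t$ due to level 0. If no lower strategic level claims by period $t$, the sum for level $k$ is an explicit number $z_k$. This settles the case $z_k\leq r_t$. If $z_k>r_t$, take the first level $m$ with $z_m>r_t$. The terms below $m$ already exceed the cost, so the remaining terms can be discarded without being computed. Either way, the gain has the sign of $z_k-r_t$. All three parts of the result follow from this fact.

After a review of earlier work in Section \ref{sec:lit} and the definitions in Section \ref{sec:model}, Section \ref{sec:general} states the sign property and Section \ref{sec:analysis} applies it. Section \ref{sec:conclusion} comments on its scope. The proofs are in the Appendix and rely on no outside result.

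\section{Related Literature}\label{sec:lit}

The dirty-faces puzzle appears in Littlewood (1953), and Weber (2001) brought it to the laboratory. The cognitive hierarchy model of Camerer, Ho and Chong (2004) was extended to extensive games by Lin and Palfrey (2024). They showed that passing to the reduced normal form changes its predictions in centipede games, an effect tested by Hu et al.\ (2025).

The closest work is Lin (2023), to which Propositions \ref{prop:seq}--\ref{prop:compare} and both corollaries below are due.\footnote{Numbering and comparisons refer to the version of November 2, 2023. There is also a revision dated October 22, 2025, whose proofs I have not examined. I know of no proof of the result by another author.} There, the sequential game is solved in five steps. After some preliminary observations, the proof computes posterior beliefs and their supports, proves monotonicity in levels by comparing continuation values, solves level 2 by backward induction, and finishes with an induction on levels that contains a second backward induction. The simultaneous game has its own four-step proof, with another monotonicity argument and another induction. I retain three ingredients of Lin's proofs: the preliminary observations, the comparison of adjacent plans, and the use of induction to show that lower levels are still waiting. What is new is the level-by-level decomposition and its truncation in Lemma \ref{lem:sign}, which replace the other steps in both games.

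Two further ideas are borrowed. Battigalli (2026) shows that DCH is normal-form invariant, so that its sensitivity to the \emph{reduced} normal form comes entirely from level 0 randomization. Lemma \ref{lem:payoff} is an instance of this principle, verified directly. The principle puts the two versions in a common form, but does not solve either. Second, stopping as soon as one more period of waiting is unprofitable is the familiar rule for the monotone case of optimal stopping (Chow and Robbins, 1961). The task here is to show that every level faces a monotone problem, even though its payoffs depend on the choices of the levels below.

\section{The Model}\label{sec:model}

\subsection{Two-Person Dirty-Faces Games}

Each player's face is independently dirty ($X$) with probability $p\in(0,1)$ and clean ($O$) otherwise. A player sees only her opponent's face. It is publicly announced whether at least one face is dirty, and I consider only the case in which one is.

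The \emph{sequential game} lasts at most $T\geq2$ periods. In each period the players simultaneously claim ($C$) or wait ($W$), and play ends after the first period with a claim. A player who claims in period $t$ receives $\delta^{t-1}\alpha$ if her face is dirty and $-\delta^{t-1}$ if it is clean. A player who does not claim receives 0. The parameters satisfy
\[
0<\delta<1,\qquad 0<\bar\alpha\equiv\frac{p\alpha}{1-p}<1 .
\]

For $t\leq T$, \emph{plan} $t$ is to wait until period $t$ and then claim. Plan $T+1$ is never to claim. In the \emph{simultaneous game}, each player selects a plan after seeing the opponent's face, and payoffs are those obtained by carrying out the two plans.

\subsection{Dynamic Cognitive Hierarchy Solution}

Levels are drawn independently of each other and of the faces from a distribution $(p_k)_{k\geq0}$ with all $p_k>0$. Level 0 randomizes uniformly over the available actions wherever she moves. A level $k\geq1$ player assigns probability $p_j/(p_0+\cdots+p_{k-1})$ to each opponent level $j<k$. She knows the strategies of these levels, updates by Bayes' rule on the opponent's actions, and maximizes her conditional expected payoff at every information set. This includes information sets that her own strategy prevents her from reaching.

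Ties may be broken by any rule. In the sequential game, let $\hat\sigma^k(X)$ be the first period in which claiming is optimal for a level $k$ player who sees $X$, or $T+1$ if there is none. In the simultaneous game, let $\tilde\sigma^k(X)$ be her earliest optimal plan. These \emph{stopping periods} will turn out not to depend on the player or on the tie-breaking rule. Throughout, hats refer to the sequential game and tildes to the simultaneous game. Unmarked symbols refer to either.

\section{General Properties of the Stopping Problem}\label{sec:general}

For $1\leq t\leq T+1$, let $s(t)$ be the probability that a level 0 opponent does not claim before period $t$ when the player herself keeps waiting:
\[
\hat s(t)=2^{1-t},\qquad \tilde s(t)=\frac{T+2-t}{T+1}.
\]
Let $w_j(t)$ be the same probability for an opponent of level $j\geq1$ who sees $X$. Put $d_t=\delta^{t-1}$ for $t\leq T$ and $d_{T+1}=0$, and define
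\[
b_j=\frac{\bar\alpha\,p_j}{(1-\bar\alpha)\,p_0},\qquad z_k=\sum_{j=1}^{k-1}b_j,
\qquad\text{so that}\qquad 0=z_1<z_2<\cdots .
\]
The first lemma disposes of the immediate decisions and describes the others by one function.

\begin{lemma}\label{lem:payoff}
In either game, consider a player of level $k\geq1$.
\begin{enumerate}
\item If she sees $O$, she claims at once at every information set. If she sees $X$, she does not claim in period 1.
\item If she sees $X$, her expected payoff from plan $t\in\{2,\ldots,T+1\}$ is, up to a positive factor independent of $t$,
\begin{equation}\label{eq:U}
U_k(t)=d_t\Big[\sum_{j=1}^{k-1}b_jw_j(t)-s(t)\Big].
\end{equation}
In the sequential game, the same is true of her conditional expected payoffs in any period, for the plans still available.
\end{enumerate}
\end{lemma}

\begin{proof}
Given in Appendix \ref{app:general}.
\end{proof}

To compare adjacent plans, define for any sequence $f$ and $2\leq t\leq T$
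\begin{equation}\label{eq:D}
Df(t)\equiv\frac{d_tf(t)-d_{t+1}f(t+1)}{d_t-d_{t+1}}=
\begin{cases}
f(t)+\dfrac{\delta}{1-\delta}\,[f(t)-f(t+1)] & \text{if } t<T,\\[6pt]
f(T) & \text{if } t=T,
\end{cases}
\end{equation}
and let $r_t=Ds(t)$. In both games $s$ is positive and strictly decreasing, and its decrements $s(t)-s(t+1)$ are weakly decreasing. Hence \eqref{eq:D} gives
\begin{equation}\label{eq:r}
r_2>r_3>\cdots>r_T>0 .
\end{equation}
The second lemma is the main step. It shows that the functions $w_j$ need not be known in order to rank adjacent plans.

\begin{lemma}\label{lem:sign}
In either game, for all $k\geq1$ and $2\leq t\leq T$, the difference $U_k(t)-U_k(t+1)$ has the same sign (positive, zero or negative) as $z_k-r_t$.
\end{lemma}

\begin{proof}
Given in Appendix \ref{app:general}.
\end{proof}

\section{DCH Analysis of the Two Games}\label{sec:analysis}

Write $q_k=\sum_{j=1}^{k-1}p_j$. Since $z_k=\bar\alpha q_k/[(1-\bar\alpha)p_0]$, the comparison in Lemma \ref{lem:sign} is a threshold for the reward:
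\begin{equation}\label{eq:threshold}
z_k\geq r_t\iff\bar\alpha\geq\frac{r_t\,p_0}{r_t\,p_0+q_k},
\end{equation}
and equality on one side corresponds to equality on the other.

\subsection{DCH Solution for the Sequential Game}

\begin{proposition}[Lin, 2023, Proposition 4]\label{prop:seq}
In the sequential game, every level $k\geq1$ claims in every period on seeing $O$. On seeing $X$, level 1 always waits, and for every level $k\geq2$:
\begin{enumerate}
\item waiting is uniquely optimal in period 1;
\item claiming is optimal in period $t$, where $2\leq t\leq T-1$, if and only if
\[
\bar\alpha\geq\frac{(2^{1-t}-2^{-t}\delta)\,p_0}{(2^{1-t}-2^{-t}\delta)\,p_0+(1-\delta)\,q_k};
\]
\item claiming is optimal in period $T$ if and only if
\[
\bar\alpha\geq\frac{2^{1-T}p_0}{2^{1-T}p_0+q_k}.
\]
\end{enumerate}
In parts 2 and 3 the player is indifferent exactly when equality holds.
\end{proposition}

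\begin{proof}
Given in Appendix \ref{app:dirty}.
\end{proof}

\subsection{DCH Solution for the Simultaneous Game}

\begin{proposition}[Lin, 2023, Proposition 5]\label{prop:sim}
In the simultaneous game, every level $k\geq1$ chooses plan 1 on seeing $O$. On seeing $X$, level 1 chooses plan $T+1$, and for every level $k\geq2$:
\begin{enumerate}
\item $\tilde\sigma^k(X)\geq2$;
\item for $2\leq t\leq T-1$, $\tilde\sigma^k(X)\leq t$ if and only if
\[
\bar\alpha\geq\frac{\left(\frac{T+2-t}{T+1}-\frac{T+1-t}{T+1}\delta\right)p_0}
{\left(\frac{T+2-t}{T+1}-\frac{T+1-t}{T+1}\delta\right)p_0+(1-\delta)\,q_k};
\]
\item $\tilde\sigma^k(X)\leq T$ if and only if
\[
\bar\alpha\geq\frac{\frac{2}{T+1}p_0}{\frac{2}{T+1}p_0+q_k}.
\]
\end{enumerate}
The optimal plan is unique unless equality holds for some period $t$, in which case the optimal plans are $t$ and $t+1$.
\end{proposition}

\begin{corollary}[Lin, 2023, Corollaries 1 and 2]\label{cor:monotone}
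Both $\hat\sigma^k(X)$ and $\tilde\sigma^k(X)$ are weakly decreasing in $k$.
\end{corollary}

\begin{proof}
Both results are proved in Appendix \ref{app:dirty}.
\end{proof}

\begin{remark}
Lin states Propositions \ref{prop:seq} and \ref{prop:sim} in terms of the actions chosen. Those statements follow exactly as written when ties are resolved in favor of claiming. Under the uniform tie-breaking in Lin's general definition of DCH, the only change is that a player who is exactly at a threshold mixes equally between her two optimal choices.
\end{remark}

\subsection{The Violation of Invariance}

Let $\mathcal E^k_t$ be the set of $(\delta,\bar\alpha)\in(0,1)^2$ for which $\hat\sigma^k(X)\leq t$, and $\mathcal S^k_t$ the set for which $\tilde\sigma^k(X)\leq t$. Because $z_k$ is common to the two games, comparing these sets amounts to comparing $\hat r_t$ with $\tilde r_t$. Neither number involves the levels, which explains why the cutoff below does not.

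\begin{proposition}[Lin, 2023, Proposition 6]\label{prop:compare}
Let $T\geq2$ and $k\geq2$.
\begin{enumerate}
\item $\mathcal S^k_T\subsetneq\mathcal E^k_T$.
\item $\mathcal S^k_t\subsetneq\mathcal E^k_t$ whenever $\log_2(T+1)\leq t\leq T-1$.
\item If $2\leq t<\log_2(T+1)$, neither of $\mathcal S^k_t$ and $\mathcal E^k_t$ contains the other. The cutoff
\[
\overline\delta(T,t)=\frac{(2^t-2)(T+1)-(t-1)2^t}{(2^t-1)(T+1)-t2^t}
\]
lies in $(0,1)$, and
\begin{align*}
\tilde\sigma^k(X)\leq t&\implies\hat\sigma^k(X)\leq t\qquad\text{if }\delta\leq\overline\delta(T,t),\\
\hat\sigma^k(X)\leq t&\implies\tilde\sigma^k(X)\leq t\qquad\text{if }\delta>\overline\delta(T,t).
\end{align*}
In particular, if $t$ is the earlier of the two stopping periods, then $t=\hat\sigma^k(X)\leq\tilde\sigma^k(X)$ in the first case and $\hat\sigma^k(X)\geq\tilde\sigma^k(X)=t$ in the second.\footnote{Lin leaves the role of $t$ in this last assertion implicit. In the first case it is not enough to assume $t=\hat\sigma^k(X)$. For $T=8$, $\delta=0.9$ and $z_k=2$, we have $\hat r_2=11/4$, $\hat r_3=11/8$ and $\tilde r_2=17/9$. Thus $\hat\sigma^k(X)=3>2=\tilde\sigma^k(X)$, although $\delta<\overline\delta(8,3)=38/39$. In the second case it is enough to assume $t=\tilde\sigma^k(X)$. By \eqref{eq:cutoff} the cutoff increases with $t$ on the range of part 3, so $\delta$ also exceeds the cutoff at the earlier stopping period.}
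\end{enumerate}
\end{proposition}

\begin{corollary}[Lin, 2023, Corollary 3]\label{cor:limit}
Fix $t\geq2$. Part 3 of Proposition \ref{prop:compare} applies for all $T\geq2^t$, and $\overline\delta(T,t)\to(2^t-2)/(2^t-1)$ as $T\to\infty$.
\end{corollary}

\begin{proof}
Both results are proved in Appendix \ref{app:dirty}.
\end{proof}

As an illustration, take $T=5$, the horizon of Lin's experiment. Then
\[
\hat r_2=\frac{2-\delta}{4(1-\delta)},\qquad\tilde r_2=\frac{5-4\delta}{6(1-\delta)},
\]
and these are equal at $\delta=4/5$. If levels are Poisson(1.5), then $q_2/p_0=3/2$, and \eqref{eq:threshold} gives the level 2 boundaries $(2-\delta)/(8-7\delta)$ and $(5-4\delta)/(14-13\delta)$ reported by Lin.

\section{Conclusion}\label{sec:conclusion}

In either version of the two-person dirty-faces game, a strategic player who sees a dirty face claims once the falling cost $r_t$ reaches her index $z_k$. The index contains the reward and the levels, while the cost contains the discount factor and the representation of the game.

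The argument is not tied to uniform randomization. It applies unchanged to any level 0 rule that ignores the faces and whose survival probabilities are positive, strictly decreasing and convex, such as claiming with any fixed probability in $(0,1)$ in each period. It does use the linearity of payoffs in the survival probability of a single opponent. It therefore does not directly cover the three-person games in the appendix of Lin (2023), which I have not treated.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Battigalli, P. (2026). Reduced strategies and cognitive hierarchies in the extensive and normal form. \emph{Games and Economic Behavior}. Earlier version: IGIER Working Paper 706, 2023.
\item Camerer, C. F., T.-H. Ho and J.-K. Chong (2004). A cognitive hierarchy model of games. \emph{Quarterly Journal of Economics} 119, 861--898.
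\item Chow, Y. S. and H. Robbins (1961). A martingale system theorem and applications. In \emph{Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~I. University of California Press.
\item Hu, S.-H., P.-H. Lin, T. R. Palfrey, J. T.-y. Wang and Y.-H. Wang (2025). Strategy method effects in centipede games: An optimal design approach. arXiv:2508.06425.
\item Lin, P.-H. (2023). Cognitive hierarchies in multi-stage games of incomplete information: Theory and experiment. arXiv:2208.11190, first posted August 2022.
\item Lin, P.-H. and T. R. Palfrey (2024). Cognitive hierarchies for games in extensive form. \emph{Journal of Economic Theory} 220, 105871.
\item Littlewood, J. E. (1953). \emph{A Mathematician's Miscellany}. Methuen.
\item Weber, R. A. (2001). Behavior and learning in the ``dirty faces'' game. \emph{Experimental Economics} 4, 229--242.
\end{list}

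\appendix

\section{Omitted Proofs for General Properties}\label{app:general}

\subsection*{Proof of Lemma \ref{lem:payoff}}

\noindent\textbf{\emph{1.}} A player who sees $O$ knows that her face is dirty. Claiming in the current period $t$ pays $\delta^{t-1}\alpha$, whereas waiting pays at most $\delta^t\alpha$. A player who sees $X$ initially assigns probability $p$ to her face being dirty. Plan 1 then pays $p\alpha-(1-p)<0$, whereas plan $T+1$ pays 0.

\medskip

\noindent\textbf{\emph{2.}} Suppose she sees $X$ and follows plan $t\geq2$. She receives 0 if the opponent claims before period $t$. Level 0 ignores the faces, so her expected payoff against level 0 is
\[
d_t\,s(t)\,[p\alpha-(1-p)]=-(1-p)(1-\bar\alpha)\,d_t\,s(t).
\]
An opponent of level $j\geq1$ claims in period 1 if the player's face is clean, so her expected payoff against level $j$ is
\[
d_t\,w_j(t)\,p\alpha=(1-p)\,\bar\alpha\,d_t\,w_j(t).
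\]
Adding these with weights $p_0,\ldots,p_{k-1}$ and dividing by $(1-p)(1-\bar\alpha)p_0$ gives \eqref{eq:U}.

In period $u$ of the sequential game, a continuation strategy amounts to a lottery over the plans $t\geq u$. Each of these pays 0 if the opponent claims before $u$. Conditioning on the complementary event therefore divides all their payoffs by the probability of that event, which is positive because $p_0s(u)>0$. $\blacksquare$

\subsection*{Proof of Lemma \ref{lem:sign}}

By \eqref{eq:U} and the linearity of $D$,
\begin{equation}\label{eq:key}
\frac{U_k(t)-U_k(t+1)}{d_t-d_{t+1}}=\sum_{j=1}^{k-1}b_j\,Dw_j(t)-r_t .
\end{equation}
The denominator is positive. Each $w_j$ is weakly decreasing, so $Dw_j(t)\geq w_j(t)\geq0$ by \eqref{eq:D}.

Argue by induction on $k$, for both players together. Assume the lemma for the levels $1\leq j<k$, which is vacuous if $k=1$. On seeing $X$, such a level $j$ does not claim in period 1. Nor does she claim in any period $u\geq2$ with $z_j<r_u$, since plan $u+1$ is then strictly better than plan $u$. As $r_u>r_t$ for $2\leq u<t$, it follows that
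\begin{align}
z_j\leq r_t&\implies w_j(t)=1\implies Dw_j(t)\geq1,\label{eq:weak}\\
z_j<r_t&\implies w_j(t)=w_j(t+1)=1\implies Dw_j(t)=1.\label{eq:strict}
\end{align}

If $z_k\leq r_t$, then \eqref{eq:strict} applies to every $j<k$, and the right side of \eqref{eq:key} equals $z_k-r_t$.

If $z_k>r_t$, let $m\leq k$ be the lowest level with $z_m>r_t$. Apply \eqref{eq:weak} to the terms $j<m$ and drop the nonnegative terms $j\geq m$. The right side of \eqref{eq:key} is then at least $z_m-r_t>0$. $\blacksquare$

\section{Omitted Proofs for the Two Games}\label{app:dirty}

\subsection*{Proof of Propositions \ref{prop:seq} and \ref{prop:sim} and Corollary \ref{cor:monotone}}

Lemma \ref{lem:payoff} covers the observation $O$ and period 1. For the observation $X$ and $2\leq t\leq T$, Lemma \ref{lem:sign} and \eqref{eq:r} leave two cases. If $z_k<r_t$, plan $t$ is strictly worse than plan $t+1$. If $z_k\geq r_t$, then
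\[
U_k(t)\geq U_k(t+1)>\cdots>U_k(T+1),
\]
where the first inequality is an equality exactly when $z_k=r_t$.

Thus claiming in period $t$ of the sequential game is optimal if and only if $z_k\geq r_t$. In either game, the stopping period is the first $t$ with $z_k\geq r_t$, or $T+1$ if there is none, and ties are as stated. By \eqref{eq:r},
\begin{equation}\label{eq:stop}
\hat\sigma^k(X)\leq t\iff z_k\geq\hat r_t,\qquad\quad
\tilde\sigma^k(X)\leq t\iff z_k\geq\tilde r_t .
\end{equation}
Level 1 never claims because $z_1=0$, and the corollary holds because $z_k$ increases with $k$. The stated thresholds are \eqref{eq:threshold} with $r_t=[s(t)-\delta s(t+1)]/(1-\delta)$ for $t<T$ and $r_T=s(T)$. $\blacksquare$

\subsection*{Proof of Proposition \ref{prop:compare} and Corollary \ref{cor:limit}}

For $k\geq2$, the threshold in \eqref{eq:threshold} lies in $(0,1)$ and increases strictly with $r_t$. By \eqref{eq:stop}, for each $\delta$, the game with the smaller $r_t$ has a strictly larger interval of rewards $\bar\alpha$ at which level $k$ stops by period $t$. The intervals coincide if $\hat r_t=\tilde r_t$. It remains to find the sign of $\tilde r_t-\hat r_t$.

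Let $e_t=\tilde s(t)-\hat s(t)$. Then $e_t>0$ for $2\leq t\leq T$: both sequences start at 1, and at each step up to $T$ the sequence $\hat s$ is halved while $\tilde s$ is multiplied by at least $2/3$. In particular $\tilde r_T-\hat r_T=e_T>0$, which proves part 1.

For $2\leq t\leq T-1$,
\[
(1-\delta)(\tilde r_t-\hat r_t)=e_t-\delta e_{t+1}.
\]
This passes from positive to negative at $\delta=e_t/e_{t+1}>0$. Multiplying numerator and denominator by $2^t(T+1)$ shows that this ratio is the expression defining $\overline\delta(T,t)$. Moreover,
\begin{equation}\label{eq:cutoff}
1-\frac{e_t}{e_{t+1}}=\frac{e_{t+1}-e_t}{e_{t+1}},\qquad e_{t+1}-e_t=\frac1{2^t}-\frac1{T+1}.
\end{equation}
If $2^t\geq T+1$, the ratio is at least 1, so $\tilde r_t>\hat r_t$ for every $\delta\in(0,1)$. This proves part 2. If $2^t<T+1$, which forces $t<T$, the sign changes inside $(0,1)$. This proves part 3. The corollary follows because $e_t\to1-2^{1-t}$ as $T\to\infty$. $\blacksquare$

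\end{document}
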